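\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\SB}{{\mathbf S}}

\begin{document}
\title{Calibrated submanifolds and the principal three-dimensional subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every compact simple Lie group, all submanifolds tangent to conjugates of one of Kostant's summands of the Lie algebra, and decide which are calibrated by an invariant form. They are always totally geodesic. In rank greater than one the calibrated ones are the pieces of a single family, the spheres $S^{2n-1}\subset Spin(2n)$ with $n\ge 3$.
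\end{abstract}

\section{Introduction}

A bi-invariant form on a compact simple Lie group $G$ is closed, so after rescaling it is a calibration in the sense of Harvey and Lawson \cite{HL}. The difficulty is to find where it takes its maximum, and then to find submanifolds with those tangent spaces. Tasaki \cite{T} did this for the Cartan 3-form and its Hodge dual, and Liu \cite{XL} studied forms of higher degree obtained by averaging.

In \cite{H2} Hitchin proposed a source of candidates. The principal three-dimensional subgroup splits the Lie algebra into irreducible pieces $V_1,\dots,V_\ell$, and by Kostant \cite{K} their dimensions are the degrees of the primitive invariant forms $\varphi_i$. Hitchin proved that $V_i$ is a critical point of $\varphi_i$ on the Grassmannian. By a theorem of Robles \cite{R}, a submanifold tangent to conjugates of $V_i$ is then minimal provided that the critical value is non-zero. It is volume-minimizing provided that the critical value is the maximum.

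The first proviso is a conjecture from \cite{H1}. It was reduced to simply-laced groups by Bushek and Kumar \cite{BK}, and verified in \cite{H2} for the forms which come from transitive actions on spheres. Jia \cite{J} has recently proved it in prime degree for the types $A$, $B$ and $C$.

Here we settle the geometric question for all $G$ and all $i$, without assuming the conjecture. We show first (Theorem \ref{rigid}) that a submanifold tangent to conjugates of $V_i$ is always minimal, and indeed totally geodesic. This gives a complete list. Up to translation and covering there are only the principal subgroup itself, the symmetric space $SU(3)/SO(3)\subset SU(3)$, and the spheres $S^{2n-1}\subset Spin(2n)$. The reduction to a linear equation for the second fundamental form is the one used by Naitoh \cite{N} for curvature-invariant subspaces in a symmetric space. The $V_i$ are rarely of that type, and we solve the equation by turning it into a recurrence on the Dynkin diagram.

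We then show (Theorem \ref{euler}) that for $SO(2n)$, $n\ge 3$, the critical point of the Euler form is its absolute maximum, and that the maximum is attained only on the conjugates of that subspace. Thus the spheres are calibrated, as is the subgroup $SO(2n-1)$. The other examples on the list are not, except trivially in rank one. The integral formula we use for the Euler form is Liu's. Our aim is a proof for every $n$, and no priority is claimed for individual low values. Characteristic forms on Grassmannians are studied as calibrations in \cite{GMM}.

\section{Invariant subspaces}\label{prelim}

Let $\lie{s}\subset\lie{g}$ be the principal three-dimensional subalgebra, and write $\SB^{2k}$ for its irreducible representation of dimension $2k+1$. Then $\lie{g}=V_1\oplus\cdots\oplus V_\ell$, with $V_1=\lie{s}$ and one summand $\SB^{2k}$ for each exponent $k$. The summands are unique except in type $D_\ell$ with $\ell$ even. There we make the same choice as \cite{H2}: each $V_i$ either lies in $\lie{so}(2\ell-1)$ or is its orthogonal complement.

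After complexifying, $\lie{s}$ has a standard basis
$$e=\sum e_i,\qquad f=\sum f_i,\qquad h=\sum c_i\alpha_i^\vee .$$
Here $e_i,f_i$ are root vectors for the simple roots $\pm\alpha_i$, with $[e_i,f_i]=c_i\alpha_i^\vee$, and the positive integers $c_i$ are determined by $\alpha_j(h)=2$. The {\it height} is the eigenvalue of $\frac12\ad h$, and the elements of height zero form a Cartan subalgebra $\lie{t}$. We abbreviate $[e,x]$ and $[f,x]$ to $ex$ and $fx$.

We shall need the invariants in a fourfold product
$$\SB^{2s}\otimes\SB^{2k}\otimes\SB^{2k}\otimes\SB^{2m}.$$
Normalize the Casimir operator to act on $\SB^{2k}$ as $K=k(k+1)$, and define $L,M,S$ in the same way from $l,m,s$. Let $A,B,C$ be the Casimir operators of the pairs of factors $(2,3)$, $(3,4)$, $(2,4)$. On the invariants $A+B+C=2K+M+S$, and interchanging the middle factors interchanges $B$ and $C$. The invariants have an orthonormal basis $\psi_l$ with $B\psi_l=L\psi_l$, where $l$ runs through the {\it range}
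\begin{equation}\label{range}
\max(|k-m|,|k-s|)\le l\le k+\min(m,s).
\end{equation}
In this basis $C$ is a symmetric tridiagonal matrix, with diagonal entries $C_l$ and off-diagonal entries $C_{l,l-1}$ given for $l\ge1$ by
\begin{align}
C_l&=\frac12\Big(2K+M+S-L+\frac{(S-K)(M-K)}{L}\Big),\label{diag}\\
C_{l,l-1}^2&=\frac{1}{4l^2(4l^2-1)}\prod_{j=m,s}\big(l^2-(k-j)^2\big)\big((k+j+1)^2-l^2\big).\label{off}
\end{align}
This is the three-term recurrence for $6j$-symbols \cite{SG}. In particular $C_{l,l-1}\ne0$ when $l$ and $l-1$ are both in the range.

\section{Submanifolds}

Fix a bi-invariant metric on $G$ and let $V$ be one of the $V_i$. We call a smooth submanifold a {\it $V$-submanifold} if each tangent space, translated to the identity, is conjugate to $V$.

\begin{thm}\label{rigid}
Every $V$-submanifold of a compact simple Lie group is totally geodesic. Such submanifolds exist precisely in the following cases:
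\begin{enumerate}
\item[(i)] $V=\lie{s}$;
\item[(ii)] $\lie{g}=\lie{su}(3)$ and $V=\lie{so}(3)^\perp$;
\item[(iii)] $\lie{g}=\lie{so}(2n)$, $n\ge3$, and $V=\lie{so}(2n-1)^\perp$.
\end{enumerate}
The connected ones are then open subsets of the translates $g\exp(V)g'$.
\end{thm}

The theorem rests on an algebraic statement which we prove in the next section.

\begin{prp}\label{linear}
Suppose that a linear map $X:V\rightarrow\lie{g}$ satisfies
\begin{equation}\label{sym}
[Xa,b]-[Xb,a]\in V\qquad\mbox{for all }a,b\in V.
\end{equation}
Then $[Xa,b]\in V$ for all $a,b\in V$.
\end{prp}

\begin{trivlist}\item[]{\bf Proof of Theorem \ref{rigid}:}
Near a given point of a $V$-submanifold we can write the tangent space at $x$ as the left translate of $\Ad(u(x))V$, with $u$ a smooth map to $G$. After an isometry we may take the point to be $1$, with $u(1)=1$. For $b\in V$ the left translate of $\Ad(u(x))b$ is a tangent vector field. Its covariant derivative at $1$ in the direction $a\in V$ is $[du(a),b]+\frac12[a,b]$.

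The second fundamental form is therefore the normal component of $[Xa,b]$, where $Xa=du(a)+\frac12a$. Its symmetry is equation (\ref{sym}), so by the proposition it vanishes.

It follows that $V$ is a Lie triple system. Conversely, if it is, then $\exp V$ is totally geodesic and its tangent space at $\exp a$ is the left translate of $\Ad(\exp(-a/2))V$. A totally geodesic submanifold is determined by one tangent space, so it remains to find the Lie triple systems $V\ne\lie{s}$.

For such a $V$ the subalgebra $\lie{k}=[V,V]$ normalizes $V$. It is not orthogonal to $\lie{s}$, so it contains $\lie{s}$. It does not contain $V$, for otherwise $\lie{k}=[V,V]\subset V$. Hence $\lie{g}'=\lie{k}\oplus V$ is a subalgebra with an involution which fixes $\lie{s}$ and has $V$ as its $(-1)$-eigenspace.

An automorphism of $\lie{g}$ fixing $\lie{s}$ permutes the $e_i$, so it is a diagram automorphism, and is trivial if it is inner. The involution of $\lie{g}'$ is therefore not inner. But by Dynkin's classification \cite{D} (see also \cite[Theorem 6.4]{EO}) a subalgebra strictly between $\lie{s}$ and $\lie{g}$ is simple of type $B$, $C$, $F_4$ or $G_2$, and these have no outer automorphisms. So $\lie{g}'=\lie{g}$, and we have a diagram involution. Since $V\cap\lie{t}$ is one-dimensional it interchanges just one pair of nodes, which gives (ii) or (iii). In type $D_4$ it commutes, by our choice of summands, with the involution fixing $\lie{so}(7)$, and so coincides with it.
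\hfill$\Box$\end{trivlist}

\section{The second fundamental form}

\subsection{The support of a solution}

We now prove Proposition \ref{linear}, working over $\C$ with $V\cong\SB^{2k}$. The solutions of (\ref{sym}) form a representation of $\lie{s}$ containing $\Hom(V,\lie{s})$. It is therefore enough to consider an irreducible space $\SB^{2s}$ of solutions with values in $\lie{s}^\perp$. Evaluation is then an equivariant map $\SB^{2s}\otimes V\rightarrow\lie{s}^\perp$. We call the set of $l$ for which $\SB^{2l}$ occurs in its image the {\it support}.

Let $W\cong\SB^{2m}$ be an irreducible summand of $V^\perp$. The $W$-component of $[Xa,b]$ defines an invariant
$$\Psi\in\SB^{2s}\otimes V\otimes V\otimes W,$$
symmetric in the middle factors, and we have to show that $\Psi=0$. It is a linear combination of the $\psi_l$ with $l$ in the support. Moreover $\psi_l$ can only occur if $k+l+m$ is odd. For if the sum is even, a non-zero invariant trilinear form on $\SB^{2l}\times\SB^{2k}\times\SB^{2m}$ is non-zero on the three vectors of weight zero, whereas $\lie{t}$ is abelian. Finally, the symmetry of $\Psi$ shows that for any polynomial $P$
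\begin{equation}\label{BC}
P(B)\Psi=0\quad\mbox{implies}\quad P(C)\Psi=0.
\end{equation}

\begin{lem}\label{one}
If $\Psi$ is a multiple of a single $\psi_l$, then $\Psi=0$.
\end{lem}
\begin{proof}
Otherwise $\psi_l$ is an eigenvector of $C$, and so the range (\ref{range}) consists of one point. Then either $|m-s|=2k$ or $s=0$. In the first case $l=m\pm k$, and $k+l+m$ is even. In the second $l=k$, so $m$ is odd, and an invariant in $V\otimes V\otimes W$ is then skew in the two copies of $V$.
\end{proof}

If $k=1$, the only value in the range with the right parity is $l=m$, so this case is finished. From now on $k\ge2$. Taking $W=\lie{s}$, the only possible value is $l=k$, and the lemma gives $Xa\perp[V,\lie{s}]=V$. Thus
\begin{equation}\label{noV}
X\mbox{ has no component in }V.
\end{equation}
If $s=0$ the support has at most one element, so we may also assume $s\ge1$.

Let $v$ span $V\cap\lie{t}$, and let $X\in\SB^{2s}$ be a non-zero solution which raises heights by one.

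\begin{lem}\label{w}
If $Xv$ is a multiple of $e$, then the support has at most one element.
\end{lem}
\begin{proof}
Since $Xv\in\lie{s}^\perp$, it is zero. For $l$ in the support, write the zero weight vector of $\SB^{2k}\subset\SB^{2s}\otimes\SB^{2l}$ in terms of weight vectors as $\sum p_j\,x_j\otimes x'_{-j}$. The component of $Xv$ in $\SB^{2l}$ is a non-zero vector multiplied by $p_1$, so $p_1=0$, and also $p_{-1}=\pm p_1=0$.

The Casimir operator acts on the vectors $x_j\otimes x'_{-j}$ by a tridiagonal matrix with non-zero off-diagonal entries, and its diagonal entry at $j=0$ is $S+L$. An eigenvector cannot have two consecutive zero coefficients, so $p_0\neq0$ and $K=S+L$. This determines $l$.
\end{proof}

\subsection{The Dynkin diagram}

Suppose that $\lie{g}$ is simply-laced, and write $i\sim j$ for adjacent nodes. Put $b_i=\alpha_i(v)$ and $\kappa=K-2>0$. Then
$$ev=-\sum b_ie_i,\qquad fv=\sum b_if_i,\qquad Kv=efv=\sum b_ic_i\alpha_i^\vee .$$
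Applying $\alpha_i$ to the last equation and using $2c_i-\sum_{j\sim i}c_j=2$ gives
\begin{equation}\label{eig}
\sum_{j\sim i}c_j(b_i-b_j)=\kappa b_i.
\end{equation}
Write
$$w=Xv=\sum a_ie_i,\qquad y=X(ev)=\sum y_{ij}[e_i,e_j],$$
where the second sum is over the edges and $y_{ji}=-y_{ij}$.

By (\ref{sym}), $[y,v]-[w,ev]$ is a multiple of $e^2v$. We add to $X$ a map which sends $v$ to a multiple of $e$ and the other weight vectors to zero, so as to make $[y,v]=[w,ev]$. This affects neither (\ref{sym}) nor the question of whether $w\in\C e$. We then have
\begin{equation}\label{edge}
y_{ij}(b_i+b_j)=a_ib_j-a_jb_i.
\end{equation}

\begin{lem}\label{const}
There are constants $\lambda,\nu$ such that, at every node with $b_i\ne0$,
\begin{equation}\label{node}
a_i=\lambda,\qquad \sum_{j\sim i}c_jy_{ij}=\nu .
\end{equation}
\end{lem}
\begin{proof}
Write $\equiv$ for equality modulo $V$. Since $X(fv)\in\lie{t}$ commutes with $v$, equation (\ref{sym}) gives $[w,fv]\equiv0$. This says that $\sum a_ib_ic_i\alpha_i^\vee$ is a multiple of $\sum b_ic_i\alpha_i^\vee$, which is the first statement. The coefficient of $e_i$ in $fy$ is $-\sum_{j\sim i}c_jy_{ij}$, so the second will follow in the same way from $[fy,fv]\equiv0$.

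The vector $w'=w-\lambda e$ commutes with $v$ and $fv$, and $fw'\in\lie{t}$ commutes with $v$. Applying $f$ to the last two relations gives
$$[f^2w',v]=-[fw',fv]=[w',f^2v].$$
Using $fev=Kv$, and the fact that $f^2y$ and $ef^2w'$ lie in $\lie{t}$, we find
\begin{align*}
2[fy,fv]+[y,f^2v]&=f^2[y,v]\equiv f^2[w',ev]\\
&=[f^2w',ev]=e[f^2w',v]=e[w',f^2v].
\end{align*}
On the other hand, if $z=X(f^2v)$ then $ez\in\lie{t}$, and two applications of (\ref{sym}) give
$$[y,f^2v]\equiv[z,ev]=e[z,v]\equiv e[w,f^2v]\equiv e[w',f^2v].$$
Subtracting, $[fy,fv]\equiv0$.
\end{proof}

If no $b_i$ vanishes then $w=\lambda e$, and Lemmas \ref{one} and \ref{w} finish the proof. To deal with zeros we work inwards from an end of the diagram. Number the nodes $1,2,3,\dots$ from that end, as far as the branch node if there is one, and put $c=c_1$ and $y_j=y_{j,j+1}$. Then $c_j=j(c+1-j)$.

If $b_1=0$ then (\ref{eig}) makes all these $b_j$ vanish. Otherwise no two consecutive ones vanish, and with $b_1=1$ we have
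\begin{equation}\label{b23}
b_1-b_2=\frac{\kappa}{c_2},\qquad b_2-b_3=\frac{\kappa(c_1+c_2-\kappa)}{c_2c_3}.
\end{equation}
Hence
\begin{equation}\label{zeros}
b_2=0\iff K=2c,\qquad\quad b_3=0\iff \kappa^2-(6c-8)\kappa+c_2c_3=0,
\end{equation}
and the second condition requires $3c^2-6c+4$ to be a square. Along the chain our equations read
\begin{align}
c_{j+1}y_j-c_{j-1}y_{j-1}&=\nu &&\mbox{if }b_j\ne0,\label{r1}\\
y_j=-y_{j-1}&=a_j&&\mbox{if }b_j=0,\label{r2}\\
y_j(b_j+b_{j+1})+\lambda(b_j-b_{j+1})&=0&&\mbox{if }b_jb_{j+1}\neq0.\label{r3}
\end{align}
In particular, if $\lambda=\nu=0$ then all the $y_j$ and $a_j$ along the chain vanish.

Suppose that $b_1b_2b_3\neq0$. Then $y_1=\nu/c_2$ and $y_2=\nu(c_1+c_2)/(c_2c_3)$, and (\ref{r3}) for $j=1,2$ is a pair of linear equations in $\lambda,\nu$. By (\ref{b23}) its determinant is a non-zero multiple of
\begin{equation}\label{det}
2c_1c_3+(c_1+c_2-c_3)(c_1+c_2-\kappa).
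\end{equation}
This equals $6c^2-4K$. So $\lambda=\nu=0$ whenever $c\ge3$ and $k\le c$.

\subsection{The case $SU(n)$}

Here $c=n-1\ge k$ and $b_1\neq0$, and the set of zeros of $b$ is symmetric under $j\mapsto n-j$. There are no zeros if $n=3$, and for $n\ge 4$ we have just dealt with the case $b_2b_3\ne0$.

Suppose $b_2=0$, so that $\kappa=c_2$ and $k(k+1)=2c$. We postpone $(n,k)=(4,2)$ and $(7,3)$, and then $c\ge10$. Equations (\ref{r1}) and (\ref{r2}) give $y_2=-\nu/c_2$ and $y_3=0$, and (\ref{eig}) gives $b_4=b_3\ne0$. The recurrences therefore start afresh at the fourth node, and (\ref{b23}) and (\ref{det}) apply with $c_4,c_5,c_6$ in place of $c_1,c_2,c_3$.

Now $b_5\neq0$ because $c_5>c_2$. Also $b_6=0$ would mean $c_6(c_5-c_2)=c_2(c_4+c_5-c_2)$, that is $c^2-31c+120=0$, which has no integer root. The determinant is positive since $c_4+c_5$ exceeds both $c_6$ and $\kappa$. Hence $\lambda=\nu=0$ and $w=0$.

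Suppose instead that $b_3=0$, which by symmetry forces $n\ge6$. Then $b_4\neq0$ and $c_5(b_4-b_5)=(\kappa-c_3)b_4$. If $b_5$ were zero, substituting $\kappa=c_3+c_5$ in (\ref{zeros}) would give $11c^2-107c+240=0$, which again has no integer root. From (\ref{r1}) and (\ref{r2}) we get $c_5y_4=-\nu c_1/c_2$, so (\ref{r3}) for $j=1$ and $j=4$ becomes
$$\nu(2c_2-\kappa)+\lambda c_2\kappa=0,\qquad -\nu c_1(2c_5+c_3-\kappa)+\lambda c_2c_5(\kappa-c_3)=0.$$
Using the quadratic equation in (\ref{zeros}), the determinant simplifies to
$$4c_2(c-5)\kappa(\kappa-c_3).$$
That quadratic takes the value $-c_1c_3$ at $c_3$, so $\kappa\ne c_3$. Hence $w=0$ unless $c=5$, which gives $(n,k)=(6,2)$ or $(6,4)$. We postpone these too.

\subsection{The cases $E_6,E_7,E_8$}

If $b$ is non-zero at the branch node, it is non-zero at all three ends. If it vanishes there then, by (\ref{eig}), it is non-zero at two ends at least, and one of these belongs to an arm of length at most two. So, apart from the fourth node of the long arm of $E_8$, a zero can only occur if one of the conditions (\ref{zeros}) holds on some arm.

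The values of $c$ at the ends, with the arm of length one listed last, are
$$E_6:\ 16,16,22,\qquad E_7:\ 27,34,49,\qquad E_8:\ 58,92,136.$$
In no case is $2c=k(k+1)$ for an exponent $k$. For $c=16,27,34,58,92$ the number $3c^2-6c+4$ is $676$, $2029$, $3268$, $9748$, $24844$, and only the first is a square. It gives $E_6$ with $k=4$ or $8$, which we postpone.

A zero at the fourth node of the long arm of $E_8$ would be harmless. On that arm $b_1b_2b_3\neq0$ and $k\le c$, so $\lambda=\nu=0$, and then $a_4=-y_3=0$.

\subsection{The six remaining summands}

In each postponed case the diagram involution preserves $V$, and it acts on the summand $\SB^{2l}$ as $(-1)^{l+1}$. Composing with it takes solutions to solutions, so we may assume that all elements of the support have the same parity.

For $SU(7)$ the zeros of $b$ are the nodes $2$ and $5$. Working from the two ends gives $a_2=-\nu/c_2=a_5$, so $w$ is fixed by the involution. If the support is even, this means that $w\in\C e$ and Lemma \ref{w} applies.

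By (\ref{noV}) and Lemma \ref{one}, the only other possibilities are
\begin{center}
\begin{tabular}{lll}
$SU(6)$: & $(k,m)=(2,4),\ (4,2)$, & $\Psi\in\langle\psi_3,\psi_5\rangle$,\\
$E_6$: & $(k,m)=(4,8),\ (8,4)$, & $\Psi\in\langle\psi_5,\psi_7,\psi_{11}\rangle$,
\end{tabular}
\end{center}
with at least two non-zero coefficients. We exclude them using (\ref{BC}) and the formula
$$C_{l-1}+C_l=2K+M+S-l^2+\frac{(S-K)(M-K)}{l^2-1},$$
which follows from (\ref{diag}).

For $SU(6)$ we have $(C-12)(C-30)\Psi=0$. If $2$ is in the range, the coefficient of $\psi_2$ gives $C_2+C_3=42$. If $6$ is in the range we get $C_5+C_6=42$. For $k=2$ we must have $3\le s\le5$, so one of these holds, and they give $S=118/11$ and $S=242/7$. For $k=4$ and $s\ge2$ the second holds and gives $S=40$. None of these numbers has the form $s(s+1)$.

For $k=4$ and $s=1$ the eigenvalues of $A$ correspond to $\SB^2,\SB^4,\SB^6\subset V\otimes V$, and only $\SB^4$ is symmetric. So $A\Psi=6\Psi$ and $(B+C)\Psi=42\Psi$. The coefficient of $\psi_3$ gives $C_3=30$, whereas $C_3=57/2$ by (\ref{diag}).

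For $E_6$, suppose first that $\psi_{11}$ does not occur. Then $(C-30)(C-56)\Psi=0$, so $9$ is not in the range. This forces $k=4$ and $s\le4$. But then $4$ is in the range, and $C_4+C_5=86$ gives $S=254/19$.

If $\psi_{11}$ does occur, put $P(x)=(x-30)(x-56)(x-132)$. Since $P$ is cubic, $\psi_5$ and $\psi_7$ do not contribute to the coefficient of $\psi_{11}$ in $P(C)\Psi$. The corresponding diagonal entry of $P(C)$,
$$P(C_{11})+C_{12,11}^2(2C_{11}+C_{12}-218)+C_{11,10}^2(2C_{11}+C_{10}-218),$$
must therefore vanish. With $T=S-K$, formulae (\ref{diag}) and (\ref{off}) evaluate it as
\begin{align*}
&\tfrac{12}{11}\,(3T^2-334T-27720)&&\mbox{for }k=8,\\
&\tfrac{3}{11}\,(T^3-302T^2+25520T-660000)&&\mbox{for }k=4.
\end{align*}
The discriminant of the quadratic lies strictly between $666^2$ and $667^2$. For $k=4$ we have $7\le s\le15$. The only corresponding value of $T$ which divides $660000$ is $220$, and this is not a root.

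\subsection{The other groups}

The principal subalgebra of a Lie algebra of type $B$, $C$ or $G_2$ remains principal in $\lie{su}(n)$ under the standard representation, and that of $F_4$ remains principal in $E_6$. A solution of (\ref{sym}) is also a solution in the larger algebra, so these cases follow.

For $\lie{so}(2n)=\lie{so}(2n-1)\oplus\R^{2n-1}$ the involution preserves $V$, so the two components of a solution are again solutions. The component in $\R^{2n-1}$ is covered by Lemma \ref{one}. The other is covered by type $B$ if $V\subset\lie{so}(2n-1)$, and takes values in the normalizer of $V$ if $V=\R^{2n-1}$. This completes the proof of Proposition \ref{linear}.

\section{The Euler form}

\subsection{The maximum}

We turn to case (iii) of Theorem \ref{rigid}. Put $d=2n-1$, let $e_0,\dots,e_d$ now denote an orthonormal basis of $\R^{2n}$, and give $\lie{so}(2n)$ the norm $|a|^2=\frac12\tr a^Ta$. For $a_1,\dots,a_d\in\lie{so}(2n)$ the vectors $a_ix$ are orthogonal to $x$, so there is a homogeneous polynomial $Q$ of degree $d-1$ with
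\begin{equation}\label{Q}
\det(u,a_1x,\dots,a_dx)=\langle u,x\rangle\, Q(x).
\end{equation}
The invariant form associated to the Euler class is the average of $Q$ over the unit sphere (\cite{XL}, \cite[Section 4]{H2}). We normalize it as
$$\varphi(a_1,\dots,a_d)=2^{d-1}\int_{S^d}Q=\frac{\E\,Q}{\E\,x_0^{d-1}}.$$
Here all spheres have total measure one, and $\E$ is the standard Gaussian expectation. On $V=e_0\wedge\R^{2n}$, suitably oriented, $Q=x_0^{d-1}$ and so $\varphi(V)=1$.

\begin{thm}\label{euler}
For $n\ge3$ the maximum of $\varphi$ on the Grassmannian of oriented $(2n-1)$-dimensional subspaces of $\lie{so}(2n)$ is $1$, and it is attained only on the conjugates of $V$.
\end{thm}

The restriction on $n$ is necessary, since $|\varphi|=\sqrt2$ on a simple ideal of $\lie{so}(4)$.

For the proof, let $a_1,\dots,a_d$ be an oriented orthonormal basis of a subspace where $\varphi$ takes its maximum $F\ge1$. The positive semidefinite matrix
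$$R=\frac1d\sum a_i^Ta_i$$
has trace $2$. Let $p$ be its largest eigenvalue, conjugate so that $e_0$ is a corresponding eigenvector, and put $q=1-p$. If $a_i'$ is the component of $a_i$ in $\lie{so}(d)$, then $\sum|a_i'|^2=qd$. So $p\le1$, and we have to prove that $p=1$.

We use two estimates and one identity. Taking $u=x$ in (\ref{Q}), the inequalities of Hadamard and of the means give
\begin{equation}\label{est1}
|x|\,|Q(x)|\le\langle Rx,x\rangle^{d/2}.
\end{equation}
Now write $x=te_0+y$ with $y\in\R^d$, and take $u=e_0$. The projection of $a_ix$ to $\R^d$ is $ta_ie_0+a_i'y$, and $\sum\langle a_ie_0,a_i'y\rangle=d\langle Re_0,y\rangle=0$. The same inequalities give
\begin{equation}\label{est2}
|t\,Q(x)|\le\big(pt^2+\langle R'y,y\rangle\big)^{d/2},\qquad R'=\frac1d\sum {a_i'}^Ta_i'.
\end{equation}
Here $0\le R'\le q$ and $\tr R'=2q$, so $R'$ is $q$ times a convex combination of orthogonal projections of rank two. By convexity, any rotation-invariant average in $y$ of the right hand side can only increase if we replace $\langle R'y,y\rangle$ by $q(y_1^2+y_2^2)$.

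For the identity, replace $a_i$ by $ga_ig$, where $g={\rm diag}(\rho,1,\dots,1)$. Then $Q(t,y)$ becomes $\rho Q(\rho t,y)$, while the norm of $a_1\wedge\cdots\wedge a_d$ has derivative $pd$ at $\rho=1$. Since we are at a maximum, $pd\,\E\,Q=\E\,\partial_t(tQ)$. Integrating by parts,
\begin{equation}\label{crit}
pd\,\E\,Q=\E\,(t^2Q).
\end{equation}

\subsection{The case $n\ge4$}

Suppose $p\le1/2$. Then $2R$ is a convex combination of orthogonal projections of rank four, and (\ref{est1}) gives
$$F\le2^{d/2-1}\int_{S^d}(x_1^2+\cdots+x_4^2)^{d/2}=\sqrt2\,\prod_{j=2}^{n-1}\frac{4j}{2j+d}\le\sqrt2\cdot\frac8{11}\cdot\frac{12}{13}<1.$$
So $p>1/2$. By (\ref{est2}) and (\ref{crit}),
$$pF\le H(p),\qquad H(p)=\frac{\E\,\big[\,|t|\,(pt^2+q(y_1^2+y_2^2))^{d/2}\big]}{\E\,|t|^{d+1}}.$$
The function $H$ is convex and $H(1)=1$. When the Gaussian measure is weighted by $|t|$, the variables $t^2/2$ and $(y_1^2+y_2^2)/2$ are independent, each with density $e^{-z}$. Hence for $d\ge7$
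$$H(1/2)=2^{-d/2}(d/2+1)<1/2.$$
It follows that $H(p)<p$ for $1/2\le p<1$. Since $F\ge1$, we must have $p=1$.

\subsection{The case $SO(6)$}

Here $d=5$ and the bounds above are too weak, but $Q$ is only a quartic and we can replace the integrals by quadrature formulae.

Suppose first that $p\le0.36$. The Pfaffian is a real cubic form on the span of the $a_i$, so some non-zero element of the span annihilates a plane in $\R^6$. Then $Q$ vanishes on this plane. Let $z$ be the squared length of the projection of $x\in S^5$ to the plane; it has density $2(1-z)$. The mean of $Q$ on a level set of $z$ is a quadratic polynomial in $z$ which vanishes at $z=1$. It follows that $\int_{S^5}Q$ is $8/9$ times the mean of $Q$ on the level set $z=1/4$.

On that set $\langle Rx,x\rangle$ has mean at most $(1+p)/4\le0.34$, and it lies between $2-5p\ge0.2$ and $0.36$. Using (\ref{est1}) and bounding the power $5/2$ by its chord,
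$$F\le\frac{128}{9}\Big(\frac78\,(0.36)^{5/2}+\frac18\,(0.2)^{5/2}\Big)<0.9995.$$
So $p>0.36$.

Now write the mean of $Q(te_0+y)$ over $y\in S^4$ as $\alpha t^4+\beta t^2+\gamma$. The definition of $F$ and the identity (\ref{crit}) become
$$3\alpha+5\beta+35\gamma=3F,\qquad15\alpha+15\beta+35\gamma=15pF.$$
Three times the second equation minus twice the first gives
\begin{equation}\label{quad}
(45p-6)F=4Q(e_0)+35\int_{S^4}Q(e_0+y),
\end{equation}
and $Q(e_0)\le p^{5/2}$ by (\ref{est1}).

Suppose $0.36\le p\le1/2$. The other five eigenvalues $\mu_i$ of $R$ lie in $[0,p]$ and have mean $\mu=(2-p)/5\le1/3$. The variance of $\langle Ry,y\rangle$ on $S^4$ is therefore
$$\frac2{35}\sum(\mu_i-\mu)^2\le\frac27\,\mu(p-\mu)\le\frac4{105}(3p-1).$$
On $[0,1]$ the second derivative of $z^{5/2}$ is at most $15/4$. So by (\ref{est1}) and Taylor's theorem, the right hand side of (\ref{quad}) is at most
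$$4p^{5/2}+\frac{35}{\sqrt2}\Big(\Big(\frac{2+4p}{5}\Big)^{5/2}+\frac{3p-1}{14}\Big).$$
This convex function is less than $10.17$ at $p=0.36$ and less than $15.8$ at $p=1/2$. The values of $45p-6$ at these points are $10.2$ and $16.5$, so $F<1$ on the whole interval.

Thus $p>1/2$. By (\ref{est2}) the right hand side of (\ref{quad}) is at most
$$4p^{5/2}+35\int_{S^4}(p+qY)^{5/2},\qquad Y=y_1^2+y_2^2.$$
This is again convex in $p$, and it equals $45p-6$ at $p=1$. The first three moments of $Y$ are $2/5$, $8/35$ and $16/105$, and
$$(1+Y)^{5/2}\le1+\tfrac52Y+\tfrac{15}8Y^2+\tfrac5{16}Y^3.$$
The value at $p=1/2$ is therefore at most $2^{-5/2}(4+260/3)<16.1$. Hence $F<1$ unless $p=1$, and Theorem \ref{euler} is proved.

\section{Conclusion}

In $SO(2n)$ the submanifold $\exp V$ of case (iii) consists of the products of an arbitrary reflection with a fixed one. It is a copy of $\R{\rm P}^{2n-1}$, covered by a sphere in $Spin(2n)$. By Theorem \ref{euler} it is calibrated by $\varphi$, and the subgroup $SO(2n-1)$ is calibrated by $\ast\varphi$. Both therefore minimize volume in their homology classes for all $n\ge3$. By Theorem \ref{rigid}, every connected smooth submanifold calibrated by $\varphi$ is an open subset of a translate of $\exp V$.

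The other two cases are decided by the Cartan 3-form. Its value on a three-dimensional subalgebra of Dynkin index $j$ is $1/\sqrt j$ times its value on the subalgebra of the highest root, and for the principal subalgebra $j>1$ unless $\ell=1$. The invariant 5-forms on $SU(3)$ are the multiples of its Hodge dual, so they do not calibrate case (ii) either. (For the same reason, the remark on groups of rank two in \cite[Section 5]{H2} gives a non-zero value on $V_2$, but not the maximum.) We have proved:

\begin{thm}
A $V_i$-submanifold of a compact simple Lie group is, with a suitable orientation, calibrated by a bi-invariant form if and only if either the group has rank one, or $\lie{g}=\lie{so}(2n)$ with $n\ge3$ and $V_i=\lie{so}(2n-1)^\perp$.
\end{thm}

We have not determined the critical values $\varphi_i(V_i)$ for the other summands, and the non-vanishing conjecture of \cite{H1} is not proved here. It retains its interest for the polyvector fields which motivated it. Whatever those values are, Theorem \ref{rigid} shows that no further submanifolds are tangent to the conjugates of a $V_i$.

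\end{document}
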